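\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lm}{\operatorname{lm}}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Word Equations over Free Algebras:\\ Monomial Varieties and their Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Word equations over a free semigroup have a decidable existential theory, and their solutions are described by Makanin--Razborov diagrams. We study the same equations, called monomial systems, when the unknowns range over a free associative algebra, and show that they are universal. For every field $k$, every variety over the polynomial ring $k[t]$ is in bijection, up to scalars, with the part of a monomial variety on which the unknowns are non-zero and one of them has a non-zero constant term. Systems of minimal rank suffice.

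It follows that the existential theory of the multiplicative semigroup of a free algebra of rank at least two, with two generators as constants, is undecidable, and so is the equality of two monomial varieties. Over a finite field the projections give all the recursively enumerable sets. Over $\mathbb C$ a monomial variety need not be a countable union of rational families.
\end{abstract}

\maketitle

\section{Introduction}

The full first order theory of concatenation is undecidable, as Quine showed in 1946 \cite{Qu}. Its existential part behaves very differently. Makanin found algorithms that solve equations over free semigroups and free groups (\cite{Ma1}, \cite{Ma2}), and Schulz showed that over a free semigroup one may also impose regular constraints on the unknowns \cite{Sc}. The set of all solutions over a free group is encoded by a finite diagram (\cite{Ra}, \cite{Se1}). In \cite{Se2} Sela constructed such a diagram over a free semigroup, and proposed it as the first step towards a theory of varieties over free associative algebras.

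For arbitrary polynomial equations over a free algebra there is no analogue of Makanin's algorithm. Kharlampovich and Myasnikov proved this by using a centralizer as a copy of the polynomial ring $k[t]$, with its addition \cite{Kh-My}. Sela's program starts instead with \emph{monomial} systems, in which addition does not appear:
\begin{align*}
U_1(c_1,\ldots,c_\ell,x_1,\ldots,x_n)&=V_1(c_1,\ldots,c_\ell,x_1,\ldots,x_n)\\
&\ \,\vdots\\
U_s(c_1,\ldots,c_\ell,x_1,\ldots,x_n)&=V_s(c_1,\ldots,c_\ell,x_1,\ldots,x_n).
\end{align*}
Here $U_i$ and $V_i$ are words, and the coefficients $c_j$ are elements of the algebra. These are word equations, read in the multiplicative semigroup of the algebra. The leading terms of a solution solve a system over a free semigroup, to which \cite{Se2} applies.

Working over the field with two elements, Sela described in \cite{Se3} the homogeneous solutions of homogeneous monomial systems. He also analyzed systems with one unknown, under hypotheses on the coefficients. The main goal that is set there is a Makanin--Razborov diagram for general monomial systems, at least in the \emph{minimal rank} case, in which the semigroup system has no free part. General varieties are to be approached afterwards.

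In this paper we show that monomial systems of minimal rank already contain all of Diophantine geometry over $k[t]$. Let $k$ be any field and let $A$ be a free associative $k$-algebra of rank at least two. With every finite system $\Psi$ of polynomial equations over $k[t]$ we associate a monomial system $\Phi$ over $A$, with a marked unknown $x_0$. Consider the solutions of $\Phi$ in non-zero elements for which $x_0$ has a non-zero constant term. Up to scalars, they are in bijection with the solutions of $\Psi$ (theorem \ref{main}). Over the field with two elements there are no scalars to ignore.

The condition on $x_0$ is a weak one. Over a free semigroup, conditions that count letters or compare lengths lead to undecidability (\cite{Bu-Se}, \cite{Len}). Ours depends only on the image of $x_0$ under a homomorphism to a monoid with two elements, and over a free semigroup such conditions are covered by Schulz's theorem. It can also be replaced by a single inequation.

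Section 2 contains the notation and two elementary lemmas. In section 3 we construct a monomial system that expresses the relation $x+u=1$ between suitably normalized elements of a centralizer. In section 4 we use this relation to express arbitrary polynomial equations, and prove the main theorem.

In section 5 we deduce that one cannot decide whether two monomial systems have the same solutions. We also deduce that systems of equations and inequations between words in unknowns and two letters are undecidable over $A$ (theorem \ref{undec}). Over a free semigroup the same systems are decided by Makanin's algorithm. In section 6 we discuss the consequences for Makanin--Razborov diagrams. Over a finite field every recursively enumerable set is obtained as a projection (theorem \ref{re}). Over $\mathbb C$ the solutions cannot be produced from free parameters by countably many rational substitutions (theorem \ref{param}).

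Several of the ideas have precedents. The identity on which section 3 rests is of the same kind as the continuant identities in Cohn's theory of factorization \cite{Co}. That addition can be recovered from multiplication and the successor function was observed by J. Robinson for the natural numbers \cite{Ro}. The use of a centralizer follows \cite{Kh-My}, and the form of the main theorem is modeled on Mn\"ev's universality theorem \cite{Mn}. Sections 2--4 are self-contained. Sections 5 and 6 use theorems of Denef and Demeyer on $k[t]$, which are stated there.

\section{Monomial systems and centralizers}

Throughout the paper $k$ is a field, $A$ is the free associative $k$-algebra with $1$ on a finite set of at least two letters, and $a,b$ are two of these letters. We set $R=k[a]$, and identify $R$ with $k[t]$. The constant term of $f\in A$ is denoted $f(0)$. For $f\in R$, $f(1)$ is its value at $a=1$. We write $f\sim g$ if $f=\lambda g$ for some $\lambda\in k^*$.

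We order the words first by length and then lexicographically, and denote the leading monomial of $f\neq0$ by $\lm(f)$. Leading monomials, leading coefficients and constant terms are all multiplicative. In particular, $A$ has no zero divisors.

\begin{definition}
A solution of a monomial system is \emph{non-zero} if every unknown has a non-zero value. If the system has a marked unknown $x_0$, a solution is \emph{regular} if it is non-zero and $x_0(0)\ne0$. Two solutions are \emph{proportional} if, for each unknown, its two values are related by $\sim$.

The \emph{leading system} of a monomial system is the system of word equations obtained by replacing every coefficient by its leading monomial.
\end{definition}

We need only the easy case of Bergman's centralizer theorem \cite{Be} (cf.\ theorem 3.1 in \cite{Se3}).

\begin{lemma}\label{cent}
Let $g\in A$, and suppose that $\lm(g)$ is a non-empty word that is not a proper power. Then the centralizer of $g$ in $A$ is $k[g]$.
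\end{lemma}

\begin{proof}
Let $h\neq0$ commute with $g$. The words $\lm(h)$ and $\lm(g)$ commute, so $\lm(h)=\lm(g)^i$ for some $i\geq0$. For a suitable scalar $\lambda$, the element $h-\lambda g^i$ is zero or has a smaller leading monomial than $h$. It commutes with $g$, and the lemma follows by induction.
\end{proof}

In particular, the centralizer of $a$ is $R$. Hence, if $0\neq y\in R$ and $yz\in R$, then $z\in R$, because $yza=ayz=yaz$.

We also grade $A$ by the number of occurrences of the letter $b$. The component of highest degree in this grading is called the \emph{top $b$-part}. The top $b$-part of a product is the product of the top $b$-parts.

\begin{lemma}\label{tensor}
Let $y_0,\ldots,y_m,z_0,\ldots,z_m$ be non-zero elements of $R$ such that
\[
y_0\,b\,y_1\,b\cdots b\,y_m=z_0\,b\,z_1\,b\cdots b\,z_m .
\]
Then $y_i\sim z_i$ for every $i$.
\end{lemma}

\begin{proof}
The linear map $R^{\otimes(m+1)}\to A$ that sends $y_0\otimes\cdots\otimes y_m$ to $y_0b\cdots by_m$ maps the basis of tensor products of powers of $a$ to distinct words, so it is injective. Two equal non-zero pure tensors have proportional factors.
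\end{proof}

\section{A monomial system that detects sums}

A monomial equation contains no sums, but the values of its unknowns may contain them. If $x$ and $u$ commute and $c,d\in k$, then for every $e\in A$:
\begin{equation}\label{id}
(ex+c)(ue+d)-(eu+d)(xe+c)=e\,(dx-cu)-(dx-cu)\,e .
\end{equation}
So the two products on the left are equal exactly when a linear combination of $x$ and $u$ commutes with $e$. Our aim in this section is to force the four factors to have this form, using only monomial equations.

We let $e$ be either $b$ or $ab+1$. Its top $b$-part is $rb$, where $r=1$ or $r=a$. If a non-zero $y\in R$ commutes with $e$, then $yrb=rby$, so $y$ is a scalar by lemma \ref{tensor}.

Given $x,u\in R$, let $\Theta_e(x,u)$ be the following system in the unknowns $w,w',v,v'$:
\[
wx=xw',\qquad ew=w'e,\qquad vu=uv',\qquad ev=v'e,\qquad w'v=v'w .
\]
The first four equations will place the unknowns in centralizers. The next lemma shows that the last equation bounds their degrees in these centralizers.

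\begin{lemma}\label{degrees}
Let $x,u\in R$ be non-constant. Let $f,g\in k[T]$ be non-zero polynomials of degrees $i$ and $j$, such that
\[
f(ex)\,g(ue)=g(eu)\,f(xe).
\]
Then $i=j$. If $x\not\sim u$, then $i\leq 1$.
\end{lemma}

\begin{proof}
Comparing top $b$-parts gives
\[
(rbx)^i(urb)^j=(rbu)^j(xrb)^i .
\]
We apply lemma \ref{tensor} to this equality. If $j=0<i$, the factors that follow the last $b$ give $x\sim1$, a contradiction. Similarly, $i=0<j$ gives $u\sim 1$.

Suppose that $i,j\geq1$. The factors between consecutive letters $b$, on the left and on the right respectively, are
\[
\underbrace{xr,\ldots,xr}_{i-1},\ xur,\ \underbrace{ur,\ldots,ur}_{j-1}
\qquad\text{and}\qquad
\underbrace{ur,\ldots,ur}_{j-1},\ xur,\ \underbrace{xr,\ldots,xr}_{i-1}.
\]
Since $x$ and $u$ are non-constant, $xur$ has a larger degree than $xr$ and $ur$. It must therefore occupy the same position in both lists, so $i=j$. If $i\ge2$, the first terms of the lists give $x\sim u$.
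\end{proof}

\begin{proposition}\label{theta}
Let $x,u\in R$ be non-constant. Every non-zero solution of $\Theta_e(x,u)$ has one of the following forms:
\begin{enumerate}
\item $w=w'$ and $v=v'$ are scalars.
\item $x\sim u$, and $v=\lambda w$, $v'=\lambda w'$ for some $\lambda\in k^*$.
\item $x\not\sim u$, and there are $\lambda,\mu\in k^*$ and $c,d\in k$, with $dx-cu\in k$, for which
\[
w=\lambda(xe+c),\quad w'=\lambda(ex+c),\quad v=\mu(ue+d),\quad v'=\mu(eu+d).
\]
\end{enumerate}
Conversely, the formulas in (3) define a solution whenever $dx-cu\in k$.
\end{proposition}

\begin{proof}
The first two equations give $w\cdot xe=xw'e=xe\cdot w$. The word $\lm(xe)$ contains exactly one $b$, so it is not a proper power. By lemma \ref{cent}, $w=f(xe)$ for some non-zero $f\in k[T]$. Then $xw'=f(xe)x=xf(ex)$, so $w'=f(ex)$. In the same way $v=g(ue)$ and $v'=g(eu)$. Conversely, elements of this form satisfy the first four equations.

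The last equation is the hypothesis of lemma \ref{degrees}, so $f$ and $g$ have the same degree. If it is $0$, we get (1). Suppose that it is positive.

If $x\not\sim u$, then $f=\lambda(T+c)$ and $g=\mu(T+d)$ by lemma \ref{degrees}. By \eqref{id}, the last equation holds if and only if $dx-cu$ commutes with $e$, that is, if and only if $dx-cu\in k$. This gives (3). The same computation proves the converse.

If $u=\kappa x$ with $\kappa\in k^*$, set $g_1(T)=g(\kappa T)$, so that $f(ex)g_1(xe)=g_1(ex)f(xe)$. Choose $\lambda\in k^*$ for which $g_1-\lambda f$ has no term of degree $\deg f$. The same equality holds with $g_1-\lambda f$ in place of $g_1$. By lemma \ref{degrees}, applied with $u=x$, we must have $g_1-\lambda f=0$. This gives (2).
\end{proof}

To extract an exact sum from part (3), we normalize polynomials at two points. Let
\[
\N=\{\,n\in R \;:\; n(0)=0,\ n(1)=1\,\}.
\]
The set $\N$ contains $a$ and is closed under multiplication. Two proportional elements of $\N$ are equal. The same is true for two proportional elements of $1-\N$, which is the set of polynomials with value $1$ at $0$ and value $0$ at $1$.

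We now take $e=ab+1$. Let $C(x,u)$ be the system that consists of $\Theta_{e}(x,u)$ and the equations
\[
xa=ax,\qquad ua=au,\qquad x=(a-1)x_1,\qquad u=au_1,\qquad w=aw_1 .
\]
Its coefficients are $a$, $a-1$ and $ab+1$. We call $x_1,u_1,w_1,w,w',v,v'$ its \emph{auxiliary} unknowns.

\begin{proposition}\label{comp}
Let $x,u\in A$, with $x(0)\neq0$. Then:
\begin{enumerate}
\item the pair $(x,u)$ extends to a non-zero solution of $C(x,u)$ if and only if $u\sim n$ and $x\sim1-n$ for some $n\in\N$.
\item in that case the value of each auxiliary unknown is determined by $n$, up to a scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with facts that hold in every non-zero solution, whatever the value of $x(0)$. The elements $x,u,x_1,u_1$ lie in $R$, and $x(1)=0$, $u(0)=0$. So $x$ and $u$ are non-constant. The right ideal $aA$ contains $w$ and contains no non-zero scalar, so case (1) of proposition \ref{theta} does not occur. Finally, $xe=axb+x$ is congruent to $x(0)$ modulo $aA$. Hence, in case (3) of that proposition,
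\begin{equation}\label{c}
c=-x(0).
\end{equation}

Now let $x(0)\ne0$. Then $x\not\sim u$, so we are in case (3), and $c\neq0$. The scalar $dx-cu$ equals its value at $0$, which is $dx(0)$. Thus
\[
d\,(x-x(0))=cu .
\]
Since $cu\neq0$, we get $u\sim x-x(0)$. The element $n=1-x/x(0)$ lies in $\N$, and we have $x=\alpha(1-n)$, $u=\beta n$ with $\alpha=x(0)$ and $\beta\in k^*$. It follows that $c=-\alpha$ and $d=\beta$. Therefore, for some $\lambda',\mu'\in k^*$:
\begin{equation}\label{aux}
\begin{aligned}
w&=\lambda'\big((1-n)e-1\big), & w'&=\lambda'\big(e(1-n)-1\big),\\
v&=\mu'(ne+1), & v'&=\mu'(en+1).
\end{aligned}
\end{equation}
The values of $x_1,u_1,w_1$ are obtained by cancellation. This proves (2) and one direction of (1).

Conversely, let $x=\alpha(1-n)$ and $u=\beta n$, where $n\in\N$ and $\alpha,\beta\in k^*$. For $c=-\alpha$ and $d=\beta$ we have $dx-cu=\alpha\beta\in k$, so \eqref{aux} solves $\Theta_e(x,u)$. Furthermore, $x\in(a-1)R$, $u\in aR$, and $(1-n)e-1=(1-n)ab-n\in aA$.
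\end{proof}

The condition on the constant term is equivalent to the failure of one more monomial equation. This will be used in section 5.

\begin{proposition}\label{ineq}
In a non-zero solution of $C(x,u)$, we have $x(0)\neq0$ if and only if
\[
u\,w\,v'\,x\neq x\,v\,w'\,u .
\]
\end{proposition}

\begin{proof}
Suppose that $x(0)=0$. We are in case (2) or (3) of proposition \ref{theta}. In case (2), with $u=\kappa x$, both sides are equal to $\kappa\lambda\,xww'x$. In case (3), $c=0$ by \eqref{c}. Then $dx\in k$, so $d=0$, and both sides are equal to $\lambda\mu\,xu\,e^2xu$.

Suppose that $x(0)\neq0$. The solution is given by \eqref{aux}. Both sides contain the factor $\alpha\beta\lambda'\mu'$, so we may assume that $x=1-n$, $u=n$ and $\lambda'=\mu'=1$. With $m=xu$,
\[
uwv'x-xvw'u=(me-u)(em+x)-(me+x)(em-u)=me(x+u)-(x+u)em .
\]
This equals $me-em$, which is not zero because $m$ is a non-constant element of $R$.
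\end{proof}

\section{Varieties over a polynomial ring and their monomial models}

The previous section allows us to pass from an element $n\in\N$ to $1-n$, and back. A monomial system can also multiply, and divide when the quotient exists. We show that these operations suffice to test any polynomial equation. We start with an equality between two sums.

\begin{lemma}\label{sums}
Let $U_1,\ldots,U_m,V_1,\ldots,V_m\in\N$, where $m\geq1$. Set
\[
p=\prod_{i=1}^m U_iV_i,\qquad n=1-\prod_{i=1}^m(1-pU_i)(1+pV_i).
\]
Then $n\in\N$, and $p^2$ divides $n$ if and only if $\sum_i U_i=\sum_i V_i$.
\end{lemma}

\begin{proof}
We have $n(0)=0$ because $p(0)=0$, and $n(1)=1$ because $1-pU_1$ vanishes at $1$. Expanding the product gives
\[
n\equiv p\Big(\sum_iU_i-\sum_iV_i\Big)\pmod{p^2}.
\]
So $p^2$ divides $n$ if and only if $p$ divides $\sum U_i-\sum V_i$. Every element of $\N$ has positive degree, so the degree of $p$ is larger than the degree of each $U_i$ and each $V_i$. Hence $p$ divides the difference only if the difference is zero.
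\end{proof}

To bring a general equation to this form we encode polynomials by elements of $\N$. An element $n\in R$ lies in $\N$ exactly when $n-a$ vanishes at $0$ and at $1$. So the map
\[
f\ \longmapsto\ \widehat f=a+(a-a^2)f
\]
is a bijection from $R$ to $\N$.

\begin{lemma}\label{normal}
Let $P\in R[y_1,\ldots,y_n]$. There are non-empty words $U_1,\ldots,U_m$, $V_1,\ldots,V_m$, with $m\geq1$, in unknowns $u_1,\ldots,u_n$ and coefficients from $\N$, such that for all $f_1,\ldots,f_n\in R$:
\[
P(f_1,\ldots,f_n)=0\iff\sum_iU_i(\widehat f_1,\ldots,\widehat f_n)=\sum_iV_i(\widehat f_1,\ldots,\widehat f_n).
\]
If $P$ is given with coefficients in $\mathbb Z[a]$, the words can be computed from $P$, and their only coefficient is $a$.
\end{lemma}

\begin{proof}
Suppose first that $P\in\mathbb Z[a,y_1,\ldots,y_n]$, and let $D$ bound its degree in the $y_j$. Set $\pi=a-a^2$ and
\[
Q(a,u_1,\ldots,u_n)=\pi^{D+1}\,P\Big(a,\frac{u_1-a}{\pi},\ldots,\frac{u_n-a}{\pi}\Big).
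\]
Then $Q\in\pi\,\mathbb Z[a,u_1,\ldots,u_n]$, and $Q(a,\widehat f_1,\ldots,\widehat f_n)=\pi^{D+1}P(f_1,\ldots,f_n)$.

Since $\pi$ vanishes at $0$ and at $1$, $Q$ has no constant term and its coefficients add up to zero. So $Q$ is a sum of non-constant monomials minus a sum of the same number of non-constant monomials, with repetitions allowed. Adding $a$ to both sums makes them non-empty.

In general, replace each scalar $c$ that appears in $P$ by a new variable. Apply the first case, and substitute $\widehat c$ for the corresponding new unknown.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k$ be a field, and let $\Psi$ be a finite system of polynomial equations over $R=k[t]$ in unknowns $y_1,\ldots,y_n$, $n\geq1$. There exists a monomial system $\Phi$ over $A$, whose unknowns include $u_1,\ldots,u_n$ and a marked unknown $x_0$, with the following properties:
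\begin{enumerate}
\item in every regular solution of $\Phi$ we have $u_j\sim\widehat f_j$, $1\le j\le n$, for a unique tuple $(f_1,\ldots,f_n)\in R^n$, and this tuple solves $\Psi$.
\item every solution $(f_1,\ldots,f_n)\in R^n$ of $\Psi$ is obtained from a regular solution of $\Phi$ in which $u_j=\widehat f_j$. Any two regular solutions that give the same tuple are proportional.
\item if $\Psi$ is given with coefficients in $\mathbb Z[t]$, then $\Phi$ can be computed from $\Psi$, and its only coefficients are $a$, $a-1$ and $ab+1$.
\item in every solution of the leading system of $\Phi$, over a free monoid on any alphabet that contains $a$ and $b$, each unknown is a word of the form $a^j$, $(a^{j+1}b)^i$ or $(aba^j)^i$, or is obtained from a word of the second form by deleting its first letter.
\end{enumerate}
\end{theorem}

\begin{proof}
We use several copies of the system $C$. The arguments of a copy may be words, and each copy has its own auxiliary unknowns. The system $\Phi$ consists of three parts.

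\smallskip
(i) For $1\leq j\leq n$ we take a new unknown $\xi_j$ and the system $C(\xi_j,u_j)$.

\smallskip
(ii) For each equation of $\Psi$, let $U_i,V_i$, $1\le i\le m$, be the words given by lemma \ref{normal}, and let $p$ be the word $U_1V_1\cdots U_mV_m$. We take new unknowns $\alpha_i,\beta_i,\gamma_i,\delta_i,z,z_1$. For $1\leq i\leq m$ we include
\[
C(\alpha_i,\,pU_i),\qquad C(\beta_i,\,pV_i),\qquad C\big(\gamma_i,\,(pV_i)^2\big),\qquad \gamma_i=\beta_i\delta_i ,
\]
and we also include
\[
C(\alpha_1\delta_1\cdots\alpha_m\delta_m,\ z),\qquad z=p^2z_1 .
\]

(iii) We add the equation that says that $x_0$ is the product, in some fixed order, of all the unknowns $\xi_j,\alpha_i,\beta_i,\gamma_i$.

\smallskip
Part (3) follows from the construction and lemma \ref{normal}.

Consider a regular solution of $\Phi$. By (iii), all the $\xi_j,\alpha_i,\beta_i,\gamma_i$ have non-zero constant terms, and then so do the $\delta_i$. Hence proposition \ref{comp} applies to every copy of $C$. By (i), $u_j$ is proportional to an element of $\N$. This element is unique, and equals $\widehat f_j$ for a unique $f_j\in R$. Moreover, $\xi_j\sim1-\widehat f_j$.

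Fix an equation of $\Psi$. Let $\bar U_i,\bar V_i,\bar p\in\N$ be the values of the words $U_i,V_i,p$ at $\widehat f_1,\ldots,\widehat f_n$. The values of these words in our solution are proportional to $\bar U_i,\bar V_i,\bar p$. Proposition \ref{comp} and the equation $\gamma_i=\beta_i\delta_i$ give
\begin{equation}\label{values}
\alpha_i\sim1-\bar p\bar U_i,\qquad\beta_i\sim1-\bar p\bar V_i,\qquad\gamma_i\sim1-(\bar p\bar V_i)^2,\qquad\delta_i\sim1+\bar p\bar V_i .
\end{equation}
Thus $\alpha_1\delta_1\cdots\alpha_m\delta_m\sim1-\bar n$, where $\bar n\in\N$ is the element that lemma \ref{sums} associates with the $\bar U_i$ and $\bar V_i$. By proposition \ref{comp} again, $z\sim\bar n$. The equation $z=p^2z_1$ shows that $z_1\in R$ and that $\bar p^2$ divides $\bar n$. By lemmas \ref{sums} and \ref{normal}, the tuple $(f_1,\ldots,f_n)$ satisfies the given equation. This proves (1).

We have also seen that the tuple determines $u_j,\xi_j,\alpha_i,\beta_i,\gamma_i,\delta_i$ and $z$ up to scalars. It then determines $z_1$ and $x_0$ up to scalars, and by proposition \ref{comp} all the auxiliary unknowns as well. This proves the second statement in (2).

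Conversely, let $(f_1,\ldots,f_n)$ solve $\Psi$. Set $u_j=\widehat f_j$ and $\xi_j=1-\widehat f_j$. For each equation of $\Psi$, define $\alpha_i,\beta_i,\gamma_i,\delta_i$ by \eqref{values} with equalities in place of $\sim$, and set $z=\bar n$ and $z_1=\bar n/\bar p^2$. The last element is a non-zero polynomial by lemmas \ref{normal} and \ref{sums}. The arguments of each copy of $C$ now have the form $(1-n',n')$ with $n'\in\N$, so proposition \ref{comp} provides non-zero values for its auxiliary unknowns. Define $x_0$ by (iii). Then $x_0(0)=1$, and we get (2).

Finally, consider a solution of the leading system. Both arguments of each copy of $C$ commute with $a$, so they are powers of $a$. Apart from $x_0$, and the unknowns $w,w',v,v',w_1$ of the various copies, every unknown is a subword of such an argument. So these unknowns, and hence also $x_0$, are powers of $a$. If a copy has first argument $a^j$, its equations $wa^j=a^jw'$ and $abw=w'ab$ show that $w$ commutes with $a^{j+1}b$. Hence $w=(a^{j+1}b)^i$ and $w'=(aba^j)^i$. The same argument applies to $v$ and $v'$. Together with $w=aw_1$, this gives (4).
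\end{proof}

By part (4), no letter other than $a$ and $b$ can enter a solution of the leading system, and every solution is determined by a list of exponents. So the leading system has no free part, and $\Phi$ falls under the minimal rank case of \cite{Se3}.

\section{Undecidability}

Theorem \ref{main} transfers decision problems from $k[t]$ to the multiplicative semigroup of $A$. We use the following theorem of Denef, proved in \cite{De1} in characteristic zero and in \cite{De2} in positive characteristic.

\begin{theorem}[Denef]\label{denef}
Let $k$ be a field. There is no algorithm that decides whether a finite system of polynomial equations with coefficients in $\mathbb Z[t]$ has a solution in $k[t]$.
\end{theorem}

We first obtain undecidability with the condition on the constant term. We then replace this condition by an inequation, and finally eliminate the coefficients that are not letters.

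\begin{theorem}\label{undec}
For every field $k$, each of the following problems is undecidable:
\begin{enumerate}
\item given a monomial system with coefficients $a$, $a-1$, $ab+1$ and a marked unknown, does it have a regular solution?
\item given a monomial system with these coefficients and one more monomial equation, does every solution of the system in $A$ satisfy the additional equation? In particular, the equality of the solution sets of two monomial systems is undecidable.
\item given a finite system of equations and inequations between words in unknowns and the letters $a,b$, does it have a solution in $A$?
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi$ be a system with coefficients in $\mathbb Z[t]$, and let $\Phi$ be the system given by theorem \ref{main}. Then $\Psi$ has a solution if and only if $\Phi$ has a regular solution. So (1) follows from theorem \ref{denef}.

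\smallskip
For (2), let $\Phi'$ be obtained from $\Phi$ by adding a copy of $C(x_0,u_0)$, where $u_0$ is a new unknown. Let $w,w',v,v'$ denote the auxiliary unknowns of this copy, and let $W$ be the product of all the unknowns of $\Phi'$. Consider the inequation
\begin{equation}\label{E}
W\,u_0\,w\,v'\,x_0\neq W\,x_0\,v\,w'\,u_0 .
\end{equation}
A solution of $\Phi'$ that satisfies \eqref{E} is non-zero, and it is regular by proposition \ref{ineq}. Conversely, in a regular solution of $\Phi$ we have $x_0\in R$, $x_0(0)\neq0$ and $x_0(1)=0$, so $x_0\sim1-n$ for some $n\in\N$. By propositions \ref{comp} and \ref{ineq}, the solution extends, with $u_0=n$, to a solution of $\Phi'$ that satisfies \eqref{E}. So $\Psi$ is solvable if and only if some solution of $\Phi'$ satisfies \eqref{E}, and (2) follows.

\smallskip
For (3), let $\Delta$ be the system in new unknowns $x,\omega,\omega',\nu,\nu'$ that consists of the equation $xa=ax$, the system $\Theta_b(x,a)$ written in $\omega,\omega',\nu,\nu'$, and the inequations
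\[
xb\neq bx,\qquad xba\neq abx,\qquad\omega\neq\omega',\qquad\nu\neq\nu',\qquad\nu\,ba\neq ab\,\nu' .
\]
Its only coefficients are $a$ and $b$. By proposition \ref{theta}, with $c=d=1$, it has a solution in which $x=a-1$ and $\nu=ab+1$.

Consider any solution of $\Delta$. The element $x$ lies in $R$, is non-constant, and is not proportional to $a$. Since $b\omega=\omega'b$ and $\omega\ne\omega'$, both $\omega$ and $\omega'$ are non-zero. The same holds for $\nu$ and $\nu'$. So we are in case (3) of proposition \ref{theta}:
\[
\nu=\mu(ab+d),\qquad\nu'=\mu(ba+d),\qquad dx-ca\in k .
\]
Since $\nu ba-ab\nu'=\mu d(ba-ab)$, we have $d\ne0$. Hence $x$ has degree one, and $x\sim a-\lambda$ for some $\lambda\in k^*$. Let $\varphi$ be the automorphism of $A$ that sends $a$ to $\lambda a$ and $b$ to $\lambda^{-1}d\,b$, and fixes the other letters. Then
\[
\varphi(a)\sim a,\qquad\varphi(x)\sim a-1,\qquad\varphi(\nu)\sim ab+1 .
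\]

Let $\Phi''$ consist of $\Delta$, the inequation \eqref{E}, and the system $\Phi'$ with the coefficients $a-1$ and $ab+1$ replaced by the unknowns $x$ and $\nu$. If $\Phi'$ has a solution that satisfies \eqref{E}, then $\Phi''$ has a solution.

Conversely, take a solution of $\Phi''$. All its values are non-zero. Apply $\varphi$, and then divide every value by its leading coefficient. This division is a homomorphism of the semigroup $A\setminus\{0\}$, and $a$, $a-1$, $ab+1$ have leading coefficient $1$. So we get a solution of $\Phi'$. The equations $wx_0=x_0w'$ and $vu_0=u_0v'$ show that, before the division, the two sides of \eqref{E} had the same leading coefficient. They therefore remain different.

Thus $\Phi''$ is solvable if and only if $\Psi$ is, and (3) follows.
\end{proof}

Part (3) says that the existential theory of the multiplicative semigroup of $A$, with $a$ and $b$ as constants, is undecidable. The proof applies equally to the semigroup $A\setminus\{0\}$.

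\section{Consequences for Makanin--Razborov diagrams}

By theorem \ref{undec}, no algorithm can associate with a monomial system a description of its solutions from which one can decide whether a further monomial equation holds. This is so even in the minimal rank case. In this section we give two obstructions that concern a single system, and therefore apply to non-effective descriptions as well.

We start with finite fields, which include the setting of \cite{Se3}. Demeyer proved that if $k$ is finite, then every recursively enumerable subset of $k[t]^n$ is the projection of the solution set of a finite system of polynomial equations over $k[t]$ \cite{Dm}.

\begin{theorem}\label{re}
Let $k$ be a finite field.
\begin{enumerate}
\item A set $D\subseteq R^n$ is recursively enumerable if and only if there is a monomial system, with a marked unknown and unknowns $u_1,\ldots,u_n$, such that $(f_1,\ldots,f_n)\in D$ exactly when the values $u_j=\widehat f_j$ extend to a regular solution.
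\item For every recursively enumerable set $K$ of natural numbers there is a monomial system in which the leading monomials of $u_1$, over all the regular solutions, are exactly the words $a^{j+2}$, $j\in K$.
\end{enumerate}
The systems can be chosen to satisfy part (4) of theorem \ref{main}.
\end{theorem}

\begin{proof}
The regular solutions of a monomial system can be enumerated, which gives one direction of (1). For the other direction, write $D$ as a projection of the solution set of a system $\Psi$ by Demeyer's theorem, and apply theorem \ref{main} to $\Psi$. For (2), do the same with $D=\{a^j:j\in K\}$, and note that $\lm(\widehat{a^j})=a^{j+2}$.
\end{proof}

For a system over a free semigroup, Makanin's algorithm decides whether a given value of one unknown extends to a solution. By part (2), there is a fixed monomial system for which one cannot decide whether a given leading monomial extends to a regular solution. So this information cannot be read effectively from the diagram of the leading system.

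Furthermore, over a finite field every variety over $A$, defined by arbitrary polynomial equations, is a recursively enumerable set. After a computable identification of $A$ with $R$, it is therefore one of the sets in part (1). In this sense monomial systems are already as complicated as general ones.

Over $\mathbb C$ there is a geometric obstruction. A diagram over a free group or semigroup produces all the solutions from free parameters, by countably many sequences of substitutions. Over $A$, once the degrees of the parameters are bounded, a polynomial or rational substitution produces a family of the following kind.

\begin{definition}
Let $k=\mathbb C$. A \emph{rational family} of solutions of a system is a map from a non-empty Zariski open subset of some $\mathbb C^d$ to the set of solutions, such that the values of the unknowns have bounded degrees and their coefficients are regular functions on the open set.
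\end{definition}

\begin{theorem}\label{param}
Let $k=\mathbb C$. There is a monomial system with coefficients $a$, $a-1$, $ab+1$, that satisfies part (4) of theorem \ref{main}, and whose non-zero solutions are not covered by countably many rational families.
\end{theorem}

\begin{proof}
Let $E$ be the curve $y_1^3+y_2^3=1$, and let $\Phi$ be the system that theorem \ref{main} associates with this equation. The curve has genus one, so every rational map from an affine space to $E$ is constant. In particular, the solutions of the equation in $\mathbb C[t]$ are the complex points of $E$. By theorem \ref{main}, the regular solutions of $\Phi$ map onto $E$. Since $u_j/u_j(1)=a+(a-a^2)f_j$, the coordinate $f_j$ is the coefficient of $a^2$ in $-u_j/u_j(1)$.

In a rational family, the parameters that give regular solutions form a Zariski open set. If it is non-empty, $(f_1,f_2)$ is a rational map from this set to $E$, so it is constant. Thus the regular solutions in one family lie over at most one point of $E$. Since $E$ is uncountable, countably many families do not suffice.
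\end{proof}

These results do not exclude a structure theory in which arbitrary varieties over $k[t]$ are admitted as building blocks. By theorem \ref{main}, any description of monomial varieties has to account for all of them. Our construction also needs its one side condition, to exclude the degenerate solutions in proposition \ref{theta}. We do not know whether the existence of a non-zero solution of a monomial system, with no further condition, is decidable.

\end{document}
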